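\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\lleq}{\preccurlyeq}
\newcommand{\lle}{\trianglelefteq}
\newcommand{\RRR}{R^{>0}\times R^{>0}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\title{A short proof of the cofinality theorem for directed sets definable in o-minimal expansions of groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification.} 03C64 (Primary), 06A06, 54A20 (Secondary).}

\begin{abstract}
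We give a short proof of the theorem of And\'ujar Guerrero, Thomas and Walsberg that every directed set definable in an o-minimal expansion of an ordered group admits a definable cofinal map in two parameters. We obtain the map directly, by choosing at each scale a lower bound for an approximately dense set. The proof rests on definable completeness, definable choice and the frontier inequality, and so it also yields Fujita's extension of the theorem to definably complete locally o-minimal structures.
\end{abstract}

\section{Introduction}

Definable directed sets arise in tame topology as the neighborhood bases of points in definable topological spaces. And\'ujar Guerrero, Thomas and Walsberg~\cite[Theorem 8]{atw} proved that, in an o-minimal expansion of an ordered group, one can run cofinally through any definable directed set using two parameters, one tending to $0$ and the other to $\infty$. They deduced a definable form of first countability and several characterizations of definable compactness. In this note we give a short proof of their theorem (Theorem~\ref{thm_main}).

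The proof in~\cite{atw} exhausts the directed set by subsets that have a lower bound. After a reduction to open cells, it selects a ball in each initial segment, re-embeds the directed set to make this selection continuous, and applies uniform continuity to find lower bounds locally~\cite[Lemma 10]{atw}. A doubling argument then gives lower bounds for closed and bounded sets~\cite[Lemmas 13 and 14]{atw}. Finally, an induction on dimension writes every definable set as a monotone two-parameter union of closed and bounded sets~\cite[Lemma 17]{atw}. The only other proof known to us is due to Fujita~\cite[Section 3]{fujita}, who carries out the same plan in the locally o-minimal setting. For related results on directed sets and definable types see~\cite{hl} and~\cite{andujar}, and for a $p$-adic analogue see~\cite{aj}. None of these results is assumed here.

Two ideas in our proof come from~\cite{atw}. One is the doubling argument. The other is the passage to an initial segment $X$ of least dimension, which is used in~\cite[Proposition 38]{atw} to bound the cofinality of a directed set by showing that dense subsets of $X$ are cofinal. Our contribution is to apply the doubling argument to a weaker property than having a lower bound. We ask only for an element lying below some set that is $s$-dense in a given bounded part of $X$. In a cube of side $s$ a single point is $s$-dense, so the local step becomes trivial, and the elements obtained are still cofinal. The reduction to cells, the re-embedding, the continuity arguments and the exhaustion by closed and bounded sets all become unnecessary.

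Section~\ref{section_definitions} fixes terminology and states the textbook facts that we need. Section~\ref{section_main} contains the proof. In Section~\ref{section_consequences} we read off the versions of the theorem for families, for fields and for locally o-minimal structures.

\section{Definitions}\label{section_definitions}

We fix an o-minimal expansion $\RR=(R,0,+,<,\ldots)$ of an ordered group, and allow parameters in all definitions. For $x\in R^n$ and $r>0$ we write $\|x\|=\max_i|x_i|$ and $B(x,r)=\{y\in R^n:\|x-y\|<r\}$. A \emph{cube of side $r$} is a set $c+[0,r)^n$ with $c\in R^n$. We denote euclidean closure by $\cl$.

\begin{definition}
A \emph{definable downward directed set} $(\Omega,\lleq)$ consists of a nonempty definable set $\Omega\subseteq R^n$ and a definable reflexive and transitive relation $\lleq$ on $\Omega$ under which each finite subset of $\Omega$ has a lower bound. The \emph{initial segment} of $u\in\Omega$ is $S_u=\{v\in\Omega: v\lleq u\}$.

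A map $\gamma$ from a preordered set $(\Omega',\lleq')$ to $\Omega$ is \emph{downward cofinal} if each $u\in\Omega$ admits some $v\in\Omega'$ such that $\gamma(v')\lleq u$ for all $v'\lleq' v$.

The \emph{upward} notions are obtained by reversing $\lleq$ and leaving $\lleq'$ unchanged.
\end{definition}

We use o-minimality only through the following standard properties, all of which are also used in~\cite{atw}. See~\cite{dries98}: Chapter 1 for (\ref{itm_sup}); Chapter 6, (1.2) for (\ref{itm_choice}); and Chapter 4, (1.3) and (1.8) for (\ref{itm_dim}).

\begin{fact}\label{fact_basic}
The structure $\RR$ has the following properties.
\begin{enumerate}[(1)]
\item\label{itm_sup} The group is abelian and divisible, and every nonempty definable subset of $R$ that is bounded above has a supremum in $R$.
\item\label{itm_choice} \emph{(Definable choice.)} For every definable family $\{Z_p:p\in P\}$ of nonempty sets there is a definable map $f$ on $P$ with $f(p)\in Z_p$ for all $p\in P$.
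\item\label{itm_dim} The dimension of a nonempty definable set $Y$ is a natural number, is monotone under inclusion, and satisfies the \emph{frontier inequality} $\dim(\cl(Y)\setminus Y)<\dim Y$, where $\dim\emptyset=-\infty$.
\end{enumerate}
\end{fact}

\section{Main result}\label{section_main}

As in~\cite{atw}, we order $\RRR$ by
\[
(s,t)\lle(s',t')\iff s\leq s'\text{ and }t\geq t'.
\]

\begin{theorem}[{\cite[Theorem 8]{atw}}]\label{thm_main}
Every definable downward (respectively upward) directed set $(\Omega,\lleq)$ admits a definable downward (respectively upward) cofinal map $\gamma:(\RRR,\lle)\rightarrow(\Omega,\lleq)$.
\end{theorem}

Reversing $\lleq$ exchanges the two cases, so we assume that $\Omega\subseteq R^n$ is downward directed. Fix $a\in\Omega$ for which $\dim S_a$ is least, and set $X=S_a$. The first of our two lemmas says that every initial segment has interior relative to $X$.

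\begin{lemma}\label{lemma_interior}
For every $u\in\Omega$ there are $x\in X$ and $\varepsilon>0$ such that $X\cap B(x,\varepsilon)\subseteq S_u$.
\end{lemma}
\begin{proof}
Let $b$ be a lower bound of $\{a,u\}$, so that $\emptyset\neq S_b\subseteq X\cap S_u$, and let $Y=X\setminus S_u$. If the lemma fails for $u$, then every ball centered in $X$ meets $Y$. Hence $Y\neq\emptyset$ and $S_b\subseteq\cl(Y)\setminus Y$. By Fact~\ref{fact_basic}(\ref{itm_dim}) we get $\dim S_b<\dim Y\leq\dim S_a$, contrary to the choice of $a$.
\end{proof}

\begin{definition}
Let $s>0$ and $Q\subseteq R^n$. An element $w\in\Omega$ is an \emph{$s$-bound} for $Q$ if, for every $x\in X\cap Q$, there is some $y\in X\cap B(x,s)$ with $w\lleq y$.
\end{definition}

\begin{lemma}\label{lemma_bound}
For all $s,t>0$, the ball $B(0,t)$ has an $s$-bound.
\end{lemma}
\begin{proof}
Fix $s$ and consider the definable set
\[
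H=\{r>0:\text{every cube of side $r$ has an $s$-bound}\}.
\]

We have $s\in H$. Indeed, two points of a cube $Q$ of side $s$ are at distance less than $s$, so any $w\in X\cap Q$ is an $s$-bound for $Q$, with $y=w$. If $X\cap Q$ is empty, then any $w\in\Omega$ is an $s$-bound for $Q$.

If $r\in H$ then $2r\in H$. Indeed, a cube of side $2r$ is the union of $2^n$ cubes of side $r$. Each of these has an $s$-bound, and a common lower bound of those $2^n$ elements is an $s$-bound for the union.

If $H$ had a supremum $\rho\in R$, then some $r\in H$ would exceed $\rho/2$, giving $\rho<2r\in H$. So $H$ is unbounded, by Fact~\ref{fact_basic}(\ref{itm_sup}). In particular $B(0,t)$ lies in a cube whose side belongs to $H$, and an $s$-bound for this cube is one for $B(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The relation ``$w$ is an $s$-bound for $B(0,t)$'' is definable in $(s,t,w)$. By Lemma~\ref{lemma_bound} and definable choice, there is a definable map $\gamma:\RRR\rightarrow\Omega$ such that $\gamma(s,t)$ is always an $s$-bound for $B(0,t)$.

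Given $u\in\Omega$, take $x$ and $\varepsilon$ as in Lemma~\ref{lemma_interior}, and let $(s,t)\lle(\varepsilon,\|x\|+\varepsilon)$. Then $x\in X\cap B(0,t)$, so there is $y\in X\cap B(x,s)$ with $\gamma(s,t)\lleq y$. Since $s\leq\varepsilon$, we have $y\in S_u$. Therefore $\gamma(s,t)\lleq y\lleq u$, and $\gamma$ is downward cofinal.
\end{proof}

\begin{remark}
Lemma~\ref{lemma_bound} fails for true lower bounds, even on closed and bounded sets. Let $c>0$ and order $\Omega=[0,c]$ by keeping the usual order on $(0,c]$ and placing $0$ on top. We may take $a=0$, so that $X=\Omega$. This set has no lower bound, although $s/2$ is an $s$-bound for it whenever $0<s\leq c$. Such examples are the reason why $\Omega$ has to be re-embedded in~\cite{atw}.
\end{remark}

\section{Families, fields and local o-minimality}\label{section_consequences}

The construction above is uniform, so the following result of~\cite[Corollary 19]{atw} needs no compactness argument.

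\begin{corollary}
If $\{(\Omega_z,\lleq_z):z\in\Sigma\}$ is a definable family of downward directed sets, then there are downward cofinal maps $\gamma_z:(\RRR,\lle)\rightarrow(\Omega_z,\lleq_z)$ such that $(z,s,t)\mapsto\gamma_z(s,t)$ is definable.
\end{corollary}
\begin{proof}
The only property of $a$ used after Lemma~\ref{lemma_interior} is that $X=S_a$ satisfies the conclusion of that lemma. In $\Omega_z$ this is a first-order condition on $(z,a)$, and for each $z$ it holds for some $a$. Choose such an $a$ definably in $z$. Then choose $\gamma_z(s,t)$, definably in $(z,s,t)$, to be an $s$-bound for $B(0,t)$ with respect to $\lleq_z$ and the corresponding set $X$. The last paragraph of the proof of Theorem~\ref{thm_main} applies to each $\gamma_z$.
\end{proof}

The choice functions constructed in~\cite{dries98} require only one nonzero parameter $b$ beyond those of the given family. Thus, for directed sets definable over $A$, the maps above can be taken to be definable over $A\cup\{b\}$, as was also observed in~\cite{atw}.

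Cofinal curves are obtained as in~\cite[Corollary 23]{atw}.

\begin{corollary}
Suppose that some definable $g:R^{>0}\rightarrow R^{>0}$ tends to $\infty$ at $0$, as $g(s)=1/s$ does in an ordered field. Then every definable downward directed set admits a definable downward cofinal map from $(R^{>0},\leq)$.
\end{corollary}
\begin{proof}
Take $s\mapsto\gamma(s,g(s))$, with $\gamma$ as in Theorem~\ref{thm_main}. This is cofinal because, given $(s_0,t_0)$, we have $(s,g(s))\lle(s_0,t_0)$ for all sufficiently small $s>0$.
\end{proof}

\begin{remark}
The proof in Section~\ref{section_main} is valid in any expansion of an ordered group that satisfies Fact~\ref{fact_basic}. This includes every definably complete locally o-minimal expansion of an ordered group: see~\cite[Proposition 2.2]{miller} for (\ref{itm_sup}), \cite[Lemma 2.3]{fujita} for (\ref{itm_choice}), and~\cite[Proposition 2.8]{fkk} for (\ref{itm_dim}). So the same argument proves the generalization of Theorem~\ref{thm_main} in~\cite[Section 3]{fujita}.
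\end{remark}

\end{document}
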